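\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathfrak d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Tank-Treading for the Peskin Problem in Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elastic capsule in a shear flow tank-treads when its shape stays fixed and its membrane circulates around the interior. We study the stability of this motion for the planar Peskin problem, with arbitrary shear rate and viscosity ratio $\lambda$. There is exactly one elliptical tank-treading state up to symmetries, and we reduce its nonlinear stability in the critical Wiener space to the location of the roots of explicit quartic polynomials. The state is exponentially stable at every shear rate if $1/2\le\lambda\le3/2$ or $\lambda\ge3$, and for every $\lambda$ while its axis ratio is at most $3$. For $\lambda$ in an interval around $2$ it is unstable in strong shear.
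\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A capsule is a drop of viscous fluid enclosed by an elastic membrane. In a shear flow it often stretches, tilts, and then keeps its shape while the membrane goes on rotating. This \emph{tank-treading} motion has been observed in red blood cells \cite{FSS} and is a standard test for fluid-structure interaction codes. We ask whether the free boundary problem has a stable tank-treading solution when the deformation is not small, and we study this question for the Peskin model.

\subsection{Formulation}
Identify $\mathbb R^2$ with $\mathbb C$ and let $\mathbb S=\mathbb R/2\pi\mathbb Z$. The membrane is a simple closed curve $\Gamma$ with counterclockwise material parametrization $X(\theta,t)$, $\theta\in\mathbb S$, and outer normal $\mathbf n$. The viscosity $\mu_f$ equals $\lambda>0$ inside $\Gamma$ and $1$ outside. With $\Sigma=\mu_f(\nabla v+\nabla v^T)-pI$, the velocity $v$ and pressure $p$ satisfy
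\begin{equation}\label{stokes}
\begin{gathered}
\nabla\cdot\Sigma=0,\quad \nabla\cdot v=0\quad\text{off }\Gamma,\qquad
[v]=0,\quad [\Sigma\mathbf n]\,|X_\theta|=kX_{\theta\theta}\quad\text{on }\Gamma,\\
v-v_\infty\to0,\quad p\to0\quad\text{as }|z|\to\infty,\qquad v_\infty(z)=\tfrac{i\gamma}2(z-\bar z).
\end{gathered}
\end{equation}
Here $[\cdot]$ is the inner trace minus the outer trace, $k>0$ is the elastic constant, and $v_\infty=(-\gamma x_2,0)$ is a simple shear of rate $\gamma>0$. A reflection gives the opposite sign of $\gamma$. The membrane moves with the fluid:
\begin{equation}\label{kin}
X_t=v(X,t).
\end{equation}
For smooth $\Gamma$, problem \eqref{stokes} has at most one solution. Indeed, the difference of two solutions has velocity $O(|z|^{-1})$ and stress $O(|z|^{-2})$, so it vanishes by the energy identity.

\subsection{Critical Regularity and Related Results}
When $\gamma=0$ and $\lambda=1$, local well-posedness and the stability of circles were proved in \cite{LT,MRS}. The scaling of the problem leaves the Lipschitz norm of $X$ unchanged. Garc\'ia-Ju\'arez, Mori and Strain \cite{GMS} treated every $\lambda$ near circles, in the Wiener space $\mathcal F^{1,1}$, which has this scaling. Other critical spaces and nonlinear tension laws are considered in \cite{CN,CS,GH,CHN}. Tong and Wei obtained global solutions under a geometric condition on the curve \cite{TW1}, and they included inertia in \cite{TW2}. For the three-dimensional problem and the stability of spheres, see \cite{GKMS,GHKMZ}. In these works there is no imposed flow. The elastic energy, together with the kinetic energy when present, is then nonincreasing, and the limiting states are static.

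With an imposed shear the energy is no longer monotone. Capsules in this setting have been studied by expansions for small deformation \cite{BB,BBR,RL}, by models in which the shape is prescribed \cite{KS}, and by computation \cite{RP}. For homogeneous particles, Eshelby's theorem \cite{E} yields exact ellipsoidal motions of finite amplitude; see Roscoe \cite{R}, Bilby and Kolbuszewski \cite{BK}, and Gao, Hu and Ponte Casta\~neda \cite{GHP}. Our elliptical solutions come from the same mechanism, which is not new. Such reductions do not control perturbations that leave the family of ellipses. To our knowledge, the stability of a tank-treading extensible capsule has not been proved for the full free boundary problem at any nonzero shear rate.

We use the strategy of \cite{GMS}, which builds on \cite{GGPS}. One expands around a moving finite-dimensional family of curves, bounds the multipliers of the boundary integrals uniformly in the Wiener algebra, and solves there the implicit equation caused by the viscosity contrast. Our family consists of ellipses of any eccentricity. The linearized operator is not diagonal in Fourier variables, as it is at a circle, but it is block triangular with $4\times4$ real blocks. This is analogous to the mode-by-mode stability theory of elliptical vortices \cite{L,D}.

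\subsection{Notation and Functional Spaces}
We write
\[
\zeta=e^{i\theta},\qquad D=-i\partial_\theta,\qquad \ep=\lambda-1,\qquad \La=\lambda+1 .
\]
The number $\ep$ is not assumed to be small. For $f=\sum_j\hat f_j\zeta^j$ let
\[
\|f\|_{s,\nu}=|\hat f_0|+\sum_{j\ne0}|j|^se^{\nu|j|}|\hat f_j|,
\]
and let $\mathcal F^{s,1}$ be the space with norm $\|\cdot\|_{s,0}$. We denote by $\mathcal P_l$ the trigonometric polynomials of degree at most $l$, and by $\mathcal H$ the functions with $\hat f_0=\hat f_1=0$. Linear maps are real-linear.

For $|b|<1$, the curve $Z_b=\zeta+b\zeta^{-1}$ is an ellipse with axis ratio $(1+|b|)/(1-|b|)$. A curve with $\hat X_1\neq0$ can be written uniquely as
\begin{equation}\label{norm}
X(\theta)=\hat X_0+R\,Z(\theta+\varphi),\qquad Re^{i\varphi}=\hat X_1,\quad R>0,\quad Z-\zeta\in\mathcal H .
\end{equation}
We call $Z$ its \emph{normalization}. It removes translations, dilations and shifts of the label.

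\subsection{Main Results}
\begin{defn}[Strong solution]
A strong solution on $[0,T]$ is a function
\[
X\in C([0,T];\mathcal F^{1,1})\cap L^1(0,T;\mathcal F^{2,1})\cap C^1((0,T];C^\infty(\mathbb S))
\]
that is an embedding and satisfies \eqref{stokes}, \eqref{kin} for $0<t\le T$.
\end{defn}

Define
\[
S(r)=\frac{r(\La+\ep r^2)}{1+(2\lambda-1)r^2},\qquad
f(r)=\frac{\sqrt{1-S(r)^2}}{r}=\frac{(1-r^2)\sqrt{1-\ep^2r^2}}{r\,(1+(2\lambda-1)r^2)} .
\]
On $0<r<\min\{1,|\ep|^{-1}\}$ we have $f'<0$, and $f$ decreases from $\infty$ to $0$. Let $m$ be the solution of $f(m)=k/\gamma$ in this interval, and set
\begin{equation}\label{par}
c=\sqrt{1-\ep^2m^2},\qquad \omega=\frac{km}{2c},\qquad b_*=m\Big(S(m)-\frac{ikm}\gamma\Big),\qquad Z_*=Z_{b_*}.
\end{equation}

\begin{prop}[Tank-treading state]\label{ell}
For all $\lambda,k,\gamma>0$, the function $Z_*(\theta+\omega t)$ solves \eqref{stokes}, \eqref{kin}. For every $|b_0|<1$ there is a global solution starting at $Z_{b_0}$ whose normalization has the form $Z_{b(t)}$, and $b(t)\to b_*$ as $t\to\infty$.
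\end{prop}

We call the tank-treading state \emph{stable} if for every $|b_0|<1$ there are $\delta_0,a,C>0$ with the following property. Each $X_0$ with $\|X_0-Z_{b_0}\|_{1,0}\le\delta_0$ is the datum of a unique global strong solution, this solution is analytic in $\theta$ for $t>0$, and there are $R_\infty>0$, $\varphi_\infty\in\mathbb R$ such that
\begin{equation}\label{decay}
\|X(t)-\hat X_0(t)-R_\infty Z_*(\cdot+\omega t+\varphi_\infty)\|_{1,0}\le Ce^{-at}.
\end{equation}
Here $\hat X_0(t)$ is the mean of $X(t)$. The case $b_0=0$ is that of a nearly circular capsule released in the flow. We call the state \emph{unstable} if there is a smooth solution on $(-\infty,0]$ whose normalization tends to $Z_*$ in $\mathcal F^{1,1}$ as $t\to-\infty$ and differs from $Z_*$ at $t=0$.

\begin{thm}[Main Result]\label{main}
Let $\lambda,k,\gamma>0$.
\begin{enumerate}
\item If $1/2\le\lambda\le3/2$ or $\lambda\ge3$, the tank-treading state is stable for every shear rate. For every $\lambda>0$ it is stable if its axis ratio is at most $3$.
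\item There is $\lambda_2>2$ such that, for $(3+\sqrt{17})/4<\lambda<\lambda_2$, the state is unstable whenever $\gamma/k$ is large enough, depending on $\lambda$.
\item Let $\chi_l$, $l\ge2$, be the quartic polynomials \eqref{chi}. The state is stable if all their roots have negative real part, and unstable if some root has positive real part. For given parameters, only finitely many $\chi_l$ can have a root with nonnegative real part.
\end{enumerate}
\end{thm}

\begin{remark}
As $\gamma/k\to\infty$, the axis ratio tends to infinity if $\lambda\le2$ and to $\lambda/(\lambda-2)$ if $\lambda>2$. Thus for the classical Peskin problem, $\lambda=1$, arbitrarily slender states are stable. By Proposition \ref{ell}, the instability in (2) cannot be seen within the family of ellipses. When the axis ratio exceeds $3$ and either $\lambda<1/2$ or $3/2<\lambda<3$, we have the criterion (3), but apart from (2) we do not evaluate it. We make no claim in the marginal case, where the largest real part of a root is zero.
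\end{remark}

\subsection{Outline}
Section \ref{s2} reduces the problem to an equation on $\mathbb S$, proves Proposition \ref{ell}, and computes the polynomials $\chi_l$. Section \ref{s3} locates their roots. Section \ref{s4} contains the estimates in the Wiener algebra, and Section \ref{s5} completes the proof of Theorem \ref{main}.

\section{Linearization around the tank-treading state}\label{s2}

\subsection{The Equation on the Circle}
Let $\xi=e^{i\eta}$ and let $\av{\cdot}$ be the average over $\eta\in\mathbb S$. Inside $\av\cdot$, functions of one variable are evaluated at $\eta$. Define the kernels
\[
\dd X=\frac{X(\eta)-X(\theta)}{\xi-\zeta},\qquad \ell=\log\dd X,\qquad \rho=\frac{\dd\bar X}{\dd X}.
\]
We only consider curves for which $\dd X$ has a continuous logarithm on $\mathbb S\times\mathbb S$. They are counterclockwise embeddings. The equation for the membrane velocity $u=v\circ X$ is
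\begin{equation}\label{bie}
\begin{gathered}
\La u-\ep\hat u_0=2v_\infty(X)-\tfrac k2|D|X-\av{\ell\,Dw_-}+\av{\bar\ell\,Dw_+}-\av{\bar\rho\,D\bar w_-},\\
w_\pm=\ep u\pm\tfrac k2DX .
\end{gathered}
\end{equation}

\begin{lemma}\label{lbie}
Let $X$ be smooth and $k,\gamma\ge0$. If $u\in\mathcal F^{0,1}$ solves \eqref{bie}, then $u=v\circ X$, where $v$ solves \eqref{stokes}.
\end{lemma}

\begin{proof}
The kernels are smooth, hence so is $u$. We use the complex representation of plane Stokes flow (cf.\ \cite{M}). If $\Phi,\Psi$ are holomorphic, then $\mathcal U=\Phi-z\overline{\Phi'}-\bar\Psi$ is a Stokes flow of unit viscosity with pressure $-4\Re\Phi'$. Its traction along $X$ is $\Sigma\mathbf n|X_\theta|=-2i\partial_\theta\big((2\Phi-\mathcal U)\circ X\big)$.

Let $\mathcal Cw(z)=\frac1{2\pi i}\int\frac{w\,dX}{X-z}$ and define, off $\Gamma$,
\[
2\,\mathcal U=2v_\infty+\mathcal Cw_-+\overline{\mathcal C\bar w_+}+\overline{\frac1{2\pi i}\int\frac{\bar X-\bar z}{X-z}\,dw_-}.
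\]
This field has the above form with $2\Phi=i\gamma z/2+\mathcal Cw_-$, and it satisfies the conditions at infinity. The last integral is continuous across $\Gamma$, so the Plemelj formulas give
\[
[\mathcal U]=\ep u,\qquad [2\Phi-\mathcal U]=-\tfrac k2DX .
\]
The principal value of $\mathcal Cw$ on $\Gamma$ is $\frac12(\operatorname{sgn}(D)w+\hat w_0)-\av{\ell\,Dw}$. Hence \eqref{bie} says that the two traces of $\mathcal U$ add up to $\La u$. They are therefore $\lambda u$ inside and $u$ outside. Put $v=\mathcal U/\lambda$ inside and $v=\mathcal U$ outside. Then $v$ is continuous, and its traction jump is $ik\partial_\theta DX=kX_{\theta\theta}$.
\end{proof}

For $X=Z_b$ we have $\dd X=1-b/(\zeta\xi)$ and $\bar\rho=(b-\zeta\xi)/(1-\bar b\zeta\xi)$. Expanding in power series gives
\begin{equation}\label{ops}
\begin{gathered}
-\av{\ell\,Dw}=\sum_{j\ge1}b^j\hat w_j\zeta^{-j},\qquad
\av{\bar\ell\,Dw}=\sum_{j\ge1}\bar b^j\hat w_{-j}\zeta^{j},\\
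\av{\bar\rho\,D\bar w}=\sum_{j\ge1}j(1-|b|^2)\bar b^{j-1}\,\overline{\hat w_j}\,\zeta^j .
\end{gathered}
\end{equation}
Proposition \ref{nl} below uses Lemma \ref{lbie} and \eqref{ops} to show that, near each $Z_b$, equation \eqref{bie} has a unique solution $u[X]$, which depends smoothly on $X$.

The map $u[\cdot]$ commutes with dilations and shifts of $\theta$, and $u[X+z_0]=u[X]+v_\infty(z_0)$. In the variables \eqref{norm}, with $u=u[Z]$, the equation $X_t=u[X]$ is therefore equivalent to
\begin{gather}
Z_t=\mathfrak F(Z):=u-\hat u_0-(\Re\hat u_1)Z-i(\Im\hat u_1)DZ,\label{Z}\\
\dot R=R\Re\hat u_1,\qquad \dot\varphi=\Im\hat u_1,\qquad \tfrac d{dt}\hat X_0=v_\infty(\hat X_0)+R\hat u_0 .\label{mod}
\end{gather}
Equation \eqref{Z} is closed, and $\mathfrak F$ takes values in $\mathcal H$.

\subsection{Evolution of Ellipses}
\begin{proof}[Proof of Proposition \ref{ell}]
Write $b=-ire^{i\vartheta}$. By \eqref{ops}, $u[Z_b]=u_1\zeta+u_{-1}\zeta^{-1}$, where
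\begin{align*}
\La u_1&=i\gamma(1-\bar b)-kr^2+\ep\bar bu_{-1}-\ep(1-r^2)\bar u_1,\\
\La u_{-1}&=i\gamma(b-1)-kb+\ep bu_1 .
\end{align*}
Thus \eqref{Z} reduces to $\dot b=u_{-1}-b\bar u_1$. Multiply the second equation by $\bar b$ and separate real and imaginary parts. We find $\Re(\bar bu_{-1})=\Re u_1$ and
\begin{gather}
u_1=\frac{r(\gamma\cos\vartheta-kr)}{\La-\ep r^2}+i\gamma\Big(\frac12-\frac{\lambda r\sin\vartheta}{\La+\ep r^2}\Big),\notag\\
\dot r=a(r)(\gamma\cos\vartheta-kr),\qquad \dot\vartheta=\gamma\Big(1-\frac{\sin\vartheta}{S(r)}\Big),\qquad a(r)=\frac{1-r^2}{\La-\ep r^2}.\label{ode}
\end{gather}
In the variable $b$ this vector field is smooth on the closed unit disc and does not vanish at $0$. An interior equilibrium satisfies $\cos\vartheta=kr/\gamma$ and $\sin\vartheta=S(r)$, so $b_*$ is the only one. There
\begin{equation}\label{om}
u_1=i\omega,\qquad \omega=\frac{\gamma(1-m^2)}{2(1+(2\lambda-1)m^2)},
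\end{equation}
in agreement with \eqref{par}. By \eqref{mod}, $Z_*(\theta+\omega t)$ is a solution. The Jacobian of \eqref{ode} at $b_*$ has trace $-k(a+m/S)<0$ and determinant $-a\gamma^2m^2ff'/S>0$. Hence $b_*$ is a hyperbolic sink.

Let $G>0$ solve $G'/G=1/(aS)$. Since $1/(aS)-1/r$ is smooth and odd, $(G/a)\,dr\,d\vartheta$ is a smooth positive area form on the open disc. The divergence of \eqref{ode} with respect to this form is $-ka(rG)'/G<0$. By Dulac's criterion there are no periodic orbits.

On the invariant circle $r=1$ we have $\dot\vartheta=\gamma(1-\sin\vartheta)$. Orbits on it spend a uniformly bounded time outside any given neighborhood of $\vartheta=\pi/2$. The function $\frac d{dt}\log(1-r^2)$ extends continuously to the closed disc, and equals $k-\gamma\cos\vartheta$ on $r=1$. So there is $T_1$ such that $1-r^2$ at least doubles in time $T_1$ along every orbit that starts close enough to the boundary. Each interior orbit therefore stays in a compact subset of the open disc. By the Poincar\'e--Bendixson theorem its limit set contains the sink $b_*$, and so it converges to $b_*$.
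\end{proof}

\subsection{Linearized System}
For $l\ge2$ define
\begin{gather*}
s=m^l,\qquad \tau=l(1-m^2)m^{l-1},\qquad g=2\lambda ms,\qquad \kappa=c-i\ep m,\qquad\mu=c+i\La m,\\
\alpha_\pm(\sigma)=\La\sigma+(l\pm1)\mu,\qquad \beta_\pm(\sigma)=-\ep\sigma+(l\pm1)\kappa .
\end{gather*}
A star conjugates the coefficients of a function of $\sigma$; on matrices it acts entrywise. Let
\begin{equation}\label{chi}
\begin{gathered}
\chi_l=UU^*-HH^*,\\
U=\alpha_-\alpha_+^*-s^2\beta_-\beta_+^*,\qquad H=\tau\beta_-\alpha_++2g\big(c\sigma+i(l+1)m\beta_-\big).
\end{gathered}
\end{equation}

\begin{prop}\label{tri}
The operator $\mathcal L_*=\mathfrak F'(Z_*)$ preserves $\mathcal P_l\cap\mathcal H$ for every $l\ge1$. Its eigenvalues on $\mathcal P_1\cap\mathcal H$ have negative real part. For $l\ge2$, its eigenvalues on $\mathcal P_l/\mathcal P_{l-1}$ are $k\sigma/(2c)$, where $\chi_l(\sigma)=0$.
\end{prop}

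\begin{proof}
On $\mathcal P_1\cap\mathcal H$ the operator is the linearization of \eqref{ode}. Let $l\ge2$. We choose the unit of time so that $k=2c$, and hence $\omega=m$. We also rotate the plane and shift $\theta$ so that $Z_*=\zeta+m\zeta^{-1}$. By \eqref{par} and \eqref{om}, we then have
\begin{equation}\label{rel}
2v_\infty=i\gamma z+E\bar z,\qquad E=m(2c-i\gamma-2i\lambda m),\qquad \frac\gamma2+\ep m=\lambda m\frac{1+m^2}{1-m^2}.
\end{equation}
At $Z_*$ we have $u=imDZ_*$, $w_-=-\kappa DZ_*$ and $w_+=\bar\kappa DZ_*$.

Let $Y=y_1\zeta^l+\bar y_2\zeta^{-l}$. We write $\delta$ for the variation in the direction $Y$, and $\equiv$ for equality modulo $\mathcal P_{l-1}$. Since $D^2Z_*=Z_*$, the variation of the kernels contributes to the right side of \eqref{bie} the term
\begin{equation}\label{var}
\kappa\av{\delta\ell\,Z_*}+\bar\kappa\,\overline{\av{\delta\ell\,\bar Z_*}}-\bar\kappa\,\overline{\av{\delta\rho\,Z_*}} .
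\end{equation}
With $q=(\zeta\xi)^{-1}$,
\[
\delta\ell=\frac{\dd Y}{1-mq},\qquad \delta\rho=\frac{\dd\bar Y}{1-mq}-\frac{(m-q)\,\dd Y}{(1-mq)^2}.
\]
For $j\ge1$ we have
\begin{equation}\label{dd}
\dd\zeta^j=\sum_{i=0}^{j-1}\zeta^{j-1-i}\xi^i,\qquad \dd\zeta^{-j}=-\sum_{i=1}^{j}\zeta^{i-1-j}\xi^{-i}.
\end{equation}
Consequently, for any power series $F(q)=\sum_{i\ge0}F_iq^i$ with summable coefficients,
\[
\av{\xi F\,\dd Y}\equiv(F_ly_1-F_0\bar y_2)\zeta^{-l},\qquad \av{\xi^{-1}F\,\dd Y}\equiv0 .
\]
The pair $(F_0,F_l)$ equals $(1,s)$ for $(1-mq)^{-1}$, and $(m,ms-\tau)$ for $(m-q)(1-mq)^{-2}$. So \eqref{var} belongs to $\mathcal P_l$ and is congruent to
\[
\bar\kappa\big(y_1-2my_2+(2ms-\tau)\bar y_1-s\bar y_2\big)\zeta^l+\kappa(sy_1-\bar y_2)\zeta^{-l}.
\]
The operators \eqref{ops} preserve each pair of frequencies $\pm j$. It follows that $\delta u\in\mathcal P_l$, which proves the invariance.

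By \eqref{Z}, the linearized equation on the quotient reads $\delta u\equiv Y_t+imDY$. Hence $\delta w_-\equiv\ep Y_t-\kappa DY$ and $\delta w_+\equiv\ep Y_t+\bar\kappa DY$. The coefficients of $\zeta^{\pm l}$ in the variation of \eqref{bie} give
\begin{align*}
\La(\dot y_1+imly_1)={}&(i\gamma-cl)y_1+Ey_2+s(\ep\dot{\bar y}_2-\bar\kappa l\bar y_2)-\tau(\ep\dot{\bar y}_1-\bar\kappa l\bar y_1)\\
&+\bar\kappa\big(y_1-2my_2+(2ms-\tau)\bar y_1-s\bar y_2\big),\\
\La(\dot{\bar y}_2-iml\bar y_2)={}&(i\gamma-cl)\bar y_2+E\bar y_1+s(\ep\dot y_1-\kappa ly_1)+\kappa(sy_1-\bar y_2).
\end{align*}
Conjugating the second equation and using \eqref{rel}, we obtain
\[
\La\dot y+(2i\lambda m\mathsf J+\kappa\mathsf K)y+\mathsf B(-\ep\dot{\bar y}+\bar\kappa\mathsf K\bar y)=0,
\]
where
\[
\mathsf J=l+\frac1{1-m^2}\begin{bmatrix}-1-m^2&2m\\-2m&1+m^2\end{bmatrix},\quad
\mathsf K=\begin{bmatrix}l-1&0\\-2m&l+1\end{bmatrix},\quad
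\mathsf B=\begin{bmatrix}-\tau&s\\s&0\end{bmatrix}.
\]
In the basis $(1,m)^T$, $(m,1)^T$ these matrices become
\[
\mathsf J=\begin{bmatrix}l-1&0\\0&l+1\end{bmatrix},\qquad
\mathsf K=\begin{bmatrix}l-1&-2m\\0&l+1\end{bmatrix},\qquad
\mathsf B=s\begin{bmatrix}-l/m&1-l\\l+1&lm\end{bmatrix}.
\]

We complexify by treating $y$ and $\bar y$ as independent. By Schur's formula, the characteristic determinant is $\alpha_-\alpha_+\alpha_-^*\alpha_+^*\det(I-\mathsf G\mathsf G^*)$, where $\mathsf G=\mathsf B\Theta$ and
\[
\Theta=(-\ep\sigma+\kappa\mathsf K)(\La\sigma+2i\lambda m\mathsf J+\kappa\mathsf K)^{-1}
=\begin{bmatrix}\theta_-&2m\kappa(\theta_--1)/\alpha_+\\0&\theta_+\end{bmatrix},\quad \theta_\pm=\frac{\beta_\pm}{\alpha_\pm}.
\]
For $2\times2$ matrices, $\tr(\mathsf G\mathsf G^*)=\tr\mathsf G\tr\mathsf G^*-\tr(\mathsf G\adj\mathsf G^*)$. Moreover $\tr(\mathsf G\adj\mathsf G^*)=\det\mathsf B\,\tr(\Theta\adj\Theta^*)$ and $\det\mathsf B=-s^2$. Therefore
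\[
\det(I-\mathsf G\mathsf G^*)=(1-s^2\theta_-\theta_+^*)(1-s^2\theta_-^*\theta_+)-\tr\mathsf G\tr\mathsf G^* .
\]
Finally, the identities $\beta_+\alpha_--\beta_-\alpha_+=4\lambda c\sigma$ and $\alpha_--\beta_-=2\lambda(\sigma+i(l-1)m)$ give $\alpha_-\alpha_+\tr\mathsf G=-H$. This yields \eqref{chi}.
\end{proof}

At $m=0$ the eigenvalues are $-k(l\pm1)/(2\La)$, as in \cite{GMS}.

\section{The roots of the quartic polynomials}\label{s3}

\begin{prop}\label{roots}
\begin{enumerate}
\item If $1/2\le\lambda\le3/2$, or if $m\le1/2$, then all roots of $\chi_l$ have negative real part for every $l\ge2$.
\item For $\lambda$ and $\gamma/k$ as in Theorem \ref{main}(2), some $\chi_l$ has a root with positive real part.
\end{enumerate}
\end{prop}

The polynomial $\chi_l$ is the characteristic polynomial of the oscillator $U(\partial_t)w+H(\partial_t)\bar w=0$. Guided by the Kelvin--Tait criterion for damped oscillators, we first put it in a form where the damping terms are easy to compare. Let $n=l^2-1$, $d=1-s^2$, and
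\begin{gather*}
W=\La^2-\ep^2s^2=\ep^2d+4\lambda,\qquad P=\La+\ep s^2=d+\lambda(1+s^2),\qquad V=d+4\lambda m^2,\\
Q=\frac{(l-\lambda)\tau+g}l,\qquad M=\La\tau+(l+1)g,\qquad L=(l-1)g+\frac{\lambda\tau(\La\tau+2g)}{\lambda\tau+g}.
\end{gather*}
Then $0\le L\le M$. The arithmetic--geometric mean inequality applied to $d=(1-m^2)\sum_{i=0}^{l-1}m^{2i}$ gives $\tau<d$. In particular $W\ge\La^2d>|\ep|\La\tau$.

Expanding \eqref{chi},
\begin{gather*}
U=W\sigma^2+(2lcP-2imW)\sigma+nV,\qquad H=-\ep\La\tau\sigma^2+H_1\sigma+H_0,\\
H_1=2lcQ-2i\ep m\big(l\La\tau+(l+1)g\big),\qquad H_0=n\kappa(\tau\mu+2img).
\end{gather*}
Introduce $\tilde H_1=2lcQ-2i\ep mL$ and $\tilde H_0=n\bar\kappa(\tau\mu+2img)$. Explicitly,
\begin{align*}
H_0/n&=\tau c^2+\ep m^2(\La\tau+2g)+2icm(\tau+g),\\
\tilde H_0/n&=\tau c^2-\ep m^2(\La\tau+2g)+2icm(\lambda\tau+g).
\end{align*}
We have $|\tilde H_0|=|H_0|$, and $L$ was chosen so that $\Re(\tilde H_1\overline{\tilde H_0})=\Re(H_1\overline{H_0})$. For $x\ge0$ put
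\[
A=nV-Wx,\qquad B=\tilde H_0+\ep\La\tau x,\qquad N=l^2c^2(P^2-Q^2)+m^2(W^2-\ep^2M^2).
\]
Since $(l\La\tau+(l+1)g)^2-n\La\tau(\La\tau+2g)=M^2$, we obtain
\begin{equation}\label{axis}
\chi_l(i\sqrt x)=\big(A^2-|B|^2-4Nx\big)+2i\sqrt x\,\big(2lcPA-\Re(\tilde H_1\bar B)\big).
\end{equation}
For $x>0$, the imaginary part vanishes exactly when
\begin{equation}\label{im}
PA=Q\Re B-2\ep m^2nL(\lambda\tau+g)/l ,
\end{equation}
or equivalently
\begin{equation}\label{x0}
(WP+\ep\La\tau Q)\Big(\frac xn-m^2\Big)=c^2(dP-\tau Q)+2\ep m^2\Big(g(\La\tau+g)+\frac{\lambda\La\tau^2}l\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{roots}]
(1) Fix $\lambda$ and $l$. The hypothesis remains true when $m$ is decreased. The leading coefficient $W^2-\ep^2\La^2\tau^2$ is positive, and at $m=0$ the roots are negative. It is therefore enough to exclude roots on the imaginary axis. First,
\[
\frac{\chi_l(0)}{n^2}=(d^2-\tau^2)+4\lambda m^2(2d-\tau^2-2ms\tau)+8\lambda^2m^3(2md-s\tau)>0,
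\]
because $\tau<d$, $s\le m$, and $2d-\tau^2-2ms\tau\ge d(1-s)^2$. Now let $x>0$ be a zero of the imaginary part of \eqref{axis}. We show that the real part is negative.

\emph{Case $\lambda\le3/2$.} Since $P\ge d+g$,
\[
l(P+Q)>(l+1)g+(2l-\lambda)\tau\ge M,\qquad l(P-Q)\ge(l-1)g+\lambda\tau+2(d-\tau).
\]
The last expression is at least $M/3$. For $\lambda\ge1/2$ this holds because $3\lambda\ge\La$. For $m\le1/2$ it holds because $\tau\le3/4$ and $d\ge15/16$, so that $d-\tau\ge\tau/4$. In both situations $\ep^2m^2\le1/4$, that is, $c^2\ge3\ep^2m^2$. Hence
\[
l^2c^2(P^2-Q^2)>\ep^2m^2M^2 .
\]
This gives both $N>0$ and $|\tilde H_1|<2lcP$. The vanishing of the imaginary part then forces $|A|\le|B|$, so the real part is negative.

\emph{Case $\lambda\ge3/2$, $m\le1/2$.} From $m\le\min\{1/2,1/\ep\}$ we get $\ep m\le\La/4$ and $\lambda m\le3\La/8$. Also
\[
M\le\La m^{l-1}\big(l+(l+2)m^2\big)\le3\La m,\qquad \lambda\tau+g\le\lambda lm^{l-1}\le2\lambda m,\qquad W\ge\tfrac{63}{64}\La^2 .
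\]
Since $\tau\le3/4$ and $g\le\lambda/4$, we have $-3\lambda/8\le Q\le3/4+\lambda/8$. Thus $|Q|\le3\La/8$, and $P\ge\La$ gives $P^2-Q^2\ge55\La^2/64$. In particular \eqref{x0} shows that $x\ge nm^2$. By \eqref{im} and the Cauchy--Schwarz inequality,
\[
A^2-|B|^2\le\frac{4\ep^2m^4n^2L^2(\lambda\tau+g)^2}{l^2(P^2-Q^2)}\le4m^2x\cdot\frac{36}{55}\,\ep^2M^2 .
\]
The real part of \eqref{axis} is therefore at most
\[
4m^2x\Big(\frac{91}{55}\ep^2M^2-W^2\Big)\le4m^2x\La^4\Big(\frac{91}{55}\cdot\frac9{16}-\Big(\frac{63}{64}\Big)^2\Big)<0 .
\]

(2) Let $x_l$ solve \eqref{x0}, and let $\mathcal E_l$ be the value of $A^2-|B|^2-4Nx$ at $x_l$. Both involve $c$ only through $c^2=1-\ep^2m^2$, and both extend continuously in $(\lambda,m)$ to a neighborhood of $m=1$. At $m=1$,
\[
\tau=d=0,\qquad g=P=2\lambda,\qquad W=V=4\lambda,\qquad Q=2\lambda/l,\qquad c^2=\lambda(2-\lambda).
\]
Substitution gives $x_l=\lambda n$ and
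\[
\mathcal E_l=16\lambda^3n\big(\lambda(l^2-1)-(l-1)^2-2l(l+1)\lambda(2-\lambda)\big).
\]
If $(3+\sqrt{17})/4<\lambda\le2$, then $2\lambda^2-3\lambda-1>0$, and we can fix $l$ such that this is positive. As $\gamma/k\to\infty$, $m$ tends to $1$ if $\lambda\le2$ and to $1/(\lambda-1)$ if $\lambda>2$. By continuity, $x_l>0$, $\mathcal E_l>0$ and $WP+\ep\La\tau Q>0$ for large $\gamma/k$. This holds in the above range of $\lambda$, and also for $\lambda>2$ close to $2$.

By the Routh--Hurwitz criterion, if a real quartic with positive leading coefficient has all its roots in $\Re\sigma<0$, then its even part is negative at the nonzero roots of its odd part. Suppose that all roots of $\chi_l$ had $\Re\sigma\le0$. Applying the criterion to $\chi_l(\sigma+h)$ and letting $h\downarrow0$ would give $\mathcal E_l\le0$, a contradiction.
\end{proof}

\section{A priori estimates}\label{s4}

Fix $r_1<1$ and $0<\nu_0\le k/(4\La)$ with $e^{2\nu_0}r_1<1$. The constants in this section may depend on these numbers and on $\lambda,k,\gamma$. They are uniform for $|b|\le r_1$ and $0\le\nu\le\nu_0$.

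\subsection{Estimates on the Nonlinear Terms}
\begin{prop}\label{nl}
There is $r_0>0$ such that, for $Y\in\mathcal H$ with $\|Y\|_{1,\nu}\le r_0$, equation \eqref{bie} with $X=Z_b+Y$ has a unique solution $u\in\mathcal F^{0,1}$. The map $Y\mapsto u$ is smooth from the norm $\|\cdot\|_{1,\nu}$ to the norm $\|\cdot\|_{0,\nu}$. We have
\[
\mathfrak F(Z_b+Y)=\mathfrak F(Z_b)+\mathcal L_bY+\mathcal N_b(Y),\qquad
\mathcal L_b=\mathfrak F'(Z_b)=-\frac k{2\La}|D|-i\omega_bD+\mathcal B_b,
\]
where $\omega_b\in\mathbb R$ and $\|\mathcal B_bY\|_{1,\nu}\le C\|Y\|_{1,\nu}$. For two such functions $Y,Y'$,
\begin{equation}\label{tame}
\|\mathcal N_b(Y)-\mathcal N_b(Y')\|_{1,\nu}\le C(a_1d_2+a_2d_1),
\end{equation}
where $a_j=\|Y\|_{j,\nu}+\|Y'\|_{j,\nu}$ and $d_j=\|Y-Y'\|_{j,\nu}$.
\end{prop}

For $0\le h\le1$, the weight $\mathsf w(j)=(1+h|j|)e^{\nu|j|}$ is even and submultiplicative. For functions $w$ and kernels $K=\sum_{j,i}K_{j,i}\zeta^{j-i}\xi^i$ define
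\[
|w|_h=\sum_j\mathsf w(j)|\hat w_j|,\qquad
\|K\|_h=\sum_j\mathsf w(j)\Big(\sum_i|K_{j,i}|+\sup_i|iK_{j,i}|\Big).
\]
The next lemma is a Banach algebra version of the multiplier bounds in \cite[Section 3]{GMS}. We prove it after the proposition.

\begin{lemma}\label{mult}
The norm $\|\cdot\|_h$ is submultiplicative and invariant under conjugation. Uniformly in $h$,
\[
\|\dd Y\|_h\le C|DY|_h,\qquad |\av{K\,Dw}|_h\le\|K\|_h|w|_h,\qquad |\av{K\,\dd Y}|_h\le C\|K\|_h|Y|_h .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{nl}]
Since $e^{2\nu}|b|<1$, the kernels $1/\dd Z_b=\sum_{j\ge0}b^j(\zeta\xi)^{-j}$ and $\log\dd Z_b$ have bounded norm. By Lemma \ref{mult},
\[
\ell=\log\dd Z_b+\log\Big(1+\frac{\dd Y}{\dd Z_b}\Big),\qquad \rho=\frac{\dd\bar Z_b+\dd\bar Y}{\dd Z_b+\dd Y}
\]
are convergent power series in $Y,\bar Y$ when $|DY|_h$ is small, uniformly in $h$.

Write \eqref{bie} as $\mathcal M_Xu=\mathcal R_X$, where $\mathcal R_X$ does not contain $u$ and
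\[
\mathcal M_Xu=\La u-\ep\hat u_0+\ep\big(\av{\ell\,Du}-\av{\bar\ell\,Du}+\av{\bar\rho\,D\bar u}\big).
\]
By \eqref{ops}, $\mathcal M_{Z_b}$ preserves each pair of frequencies $\pm j$, and equals $\La+O(jr_1^{j-1})$ on it for $j\ge1$. Each of these blocks is injective, by Lemma \ref{lbie} with $k=\gamma=0$ and uniqueness for \eqref{stokes}. On constants the operator is multiplication by $2$. Thus $\mathcal M_{Z_b}$ is invertible in $|\cdot|_h$, uniformly in $b$ by compactness, and the blocks of $\mathcal M_{Z_b}^{-1}-\La^{-1}$ decay exponentially.

A Neumann series now inverts $\mathcal M_X$. On a ball $|DY|_h\le4r_0$ whose radius does not depend on $h$, the maps $Y\mapsto u$ and $Y\mapsto\mathfrak F(Z_b+Y)$ are smooth with values in $|\cdot|_h$. Their first two derivatives are bounded uniformly in $h$. Taylor's formula gives
\[
h\|\mathcal N_b(Y)-\mathcal N_b(Y')\|_{1,\nu}\le C(a_1+ha_2)(d_1+hd_2)\qquad\text{if }a_1+ha_2\le4r_0 .
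\]
The choice $h=\min\{a_1/a_2,d_1/d_2\}\le1$ proves \eqref{tame}.

It remains to describe $\mathcal L_b$. Differentiating \eqref{bie} at $Z_b$, we see that $\mathcal M_{Z_b}\delta u+\frac k2|D|Y$ consists of three kinds of terms. The first is $2v_\infty(Y)$. The second comes from the operators \eqref{ops} applied to $DY$, and these have exponentially decaying blocks. The third has the form $\av{K\,\dd Y}$ or $\av{K\,\dd\bar Y}$, or a conjugate of these, with $\|K\|_1\le C$. All three are bounded by $C|Y|_1$ in the norm $|\cdot|_1$, the last by Lemma \ref{mult}. Hence
\[
\Big|\delta u+\frac k{2\La}|D|Y\Big|_1\le C|Y|_1 .
\]
By \eqref{Z}, this gives the stated form of $\mathcal L_b$, with $\omega_b=\Im\hat u_1[Z_b]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mult}]
Conjugation reverses both indices. Multiplication of kernels is convolution in $(j,i)$, and for sequences in $i$,
\[
\|i(F*F')\|_{\ell^\infty}\le\|iF\|_{\ell^\infty}\|F'\|_{\ell^1}+\|F\|_{\ell^1}\|iF'\|_{\ell^\infty}.
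\]
This proves submultiplicativity. By \eqref{dd}, $\dd\zeta^j$ is a signed sum of $|j|$ distinct monomials $\zeta^{j-1-i}\xi^i$ with $|i|\le|j|$. Therefore $\|\dd\zeta^j\|_h\le2|j|\mathsf w(j-1)$, which is the first estimate. The second follows from
\[
\av{K\,Dw}=-\sum_{j,i}iK_{j,i}\,\hat w_{-i}\,\zeta^{j-i},\qquad \mathsf w(j-i)\le\mathsf w(j)\mathsf w(i).
\]
The third follows because $\av{\zeta^{j-i}\xi^i\,\dd\zeta^{j'}}$ equals $0$ or $\pm\zeta^{j+j'-1}$.
\end{proof}

\subsection{Estimates on the Linear Evolution}
For an interval $I$ and $\varsigma\in\mathbb R$ let
\[
\|Y\|_{I,\varsigma}=\sup_{t\in I}e^{-\varsigma t}\|Y(t)\|_{1,\nu}+\int_Ie^{-\varsigma t}\|Y(t)\|_{2,\nu}\,dt .
\]
Assume that $r_1\ge m$. By Proposition \ref{nl}, the eigenvalues of $\mathcal L_*$ on $\mathcal P_l/\mathcal P_{l-1}$ have real part at most $C-kl/(2\La)$. This proves the last sentence of Theorem \ref{main}. It also shows that the real parts of all the eigenvalues in Proposition \ref{tri} have a maximum, which we call $\varsigma_*$.

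\begin{prop}\label{lin}
The equation $Y_t=\mathcal L_{b(t)}Y+F$ in $\mathcal H$, with data at $t_0=\min I$, has a unique solution with $\|Y\|_{I,\varsigma}<\infty$, and
\begin{equation}\label{maxreg}
\|Y\|_{I,\varsigma}\le C\Big(e^{-\varsigma t_0}\|Y(t_0)\|_{1,\nu}+\int_Ie^{-\varsigma t}\|F\|_{1,\nu}\,dt\Big),
\end{equation}
whenever the right side is finite and one of the following holds.
\begin{enumerate}
\item $I$ is bounded, $\varsigma=0$, $b(t)$ is continuous, and $\nu=\nu(t)$ is Lipschitz with $\nu'\le\nu_0$. Here $C$ depends on an upper bound for $|I|$.
\item $b\equiv b_*$, $\nu$ is constant, and $\varsigma>\varsigma_*$. Here $C$ does not depend on $I$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $\mathcal L_b$ is a bounded perturbation of a diagonal one, so Duhamel's formula gives existence and uniqueness. The term $i\omega_bD$ does not change $|\hat Y_j|$. Summing over the frequencies, we obtain in integrated form
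\begin{equation}\label{energy}
\frac d{dt}\|Y\|_{1,\nu}+\frac k{4\La}\|Y\|_{2,\nu}\le C_0\|Y\|_{1,\nu}+\|F\|_{1,\nu}.
\end{equation}
Gr\"onwall's lemma gives (1).

For (2), let $Y^>$ be the part of $Y$ with frequencies $|j|>l_0$. By Proposition \ref{tri}, the lower frequencies do not appear in the equation for $Y^>$. Hence $Y^>$ satisfies \eqref{energy} with the same $C_0$. If $kl_0/(8\La)\ge C_0+|\varsigma|$, the dissipation absorbs the lower order terms, and \eqref{maxreg} holds for $Y^>$. The remainder $Y-Y^>$ solves a linear ordinary differential equation in $\mathcal P_{l_0}\cap\mathcal H$, with forcing bounded by $C(\|F\|_{1,\nu}+\|Y^>\|_{1,\nu})$. The eigenvalues of this equation have real part at most $\varsigma_*<\varsigma$, so the remainder also satisfies \eqref{maxreg}.
\end{proof}

\section{Proof of main theorem}\label{s5}

The axis ratio is at most $3$ exactly when $m\le1/2$, and $\lambda\ge3$ implies $m<1/2$. By Proposition \ref{roots}, parts (1) and (2) of Theorem \ref{main} thus follow from part (3). By Proposition \ref{tri}, it remains to prove stability when $\varsigma_*<0$ and instability when $\varsigma_*>0$.

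\subsection{Existence and Convergence}
Let $\varsigma_*<\varsigma<0$. Given $b_0$, let $b(t)$ be as in Proposition \ref{ell}, and take $r_1=\sup_t|b(t)|<1$. Choose $\nu_0$ as in Section \ref{s4} and put $\nu(t)=\nu_0\min\{t,1\}$.

First consider $Z=Z_*+Y$ with the constant weight $\nu_0$. Equation \eqref{Z} becomes $Y_t=\mathcal L_*Y+\mathcal N_{b_*}(Y)$. On $I=[0,\infty)$, estimate \eqref{tame} gives
\begin{equation}\label{quad}
\int_Ie^{-\varsigma t}\|\mathcal N_{b_*}(Y)-\mathcal N_{b_*}(Y')\|_{1,\nu}\,dt
\le C\big(\|Y\|_{I,\varsigma}+\|Y'\|_{I,\varsigma}\big)\|Y-Y'\|_{I,\varsigma}.
\end{equation}
By Proposition \ref{lin}(2) and the contraction principle, there is $\delta_1>0$ such that every datum with $\|Y(0)\|_{1,\nu_0}\le\delta_1$ has a global solution with $\|Y\|_{I,\varsigma}\le C\delta_1$.

Next choose $T_0\ge1$ with $\|Z_{b(T_0)}-Z_*\|_{1,\nu_0}\le\delta_1/2$. On $[0,T_0]$ write $Z=Z_{b(t)}+Y$, so that
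\[
Y_t=\mathcal L_{b(t)}Y+\mathcal N_{b(t)}(Y).
\]
Shifts are isometries of $\mathcal F^{1,1}$ and $Z_{b_0}$ is smooth, so the normalization of $X_0$ satisfies $\|Y(0)\|_{1,0}\le C\delta_0$. For small $\delta_0$, Proposition \ref{lin}(1) with the weight $\nu(t)$ and the same contraction argument give a solution with $\|Y\|_{[0,T_0],0}\le\delta_1/2$. At time $T_0$ the previous paragraph applies.

We obtain a global solution $Z$ of \eqref{Z}. It is continuous in $\mathcal F^{1,1}$, locally integrable in $\mathcal F^{2,1}$, and satisfies $\|Z(t)-Z_*\|_{1,0}\le Ce^{\varsigma t}$. Since $\nu(t)>0$ for $t>0$, it is analytic in $\theta$ at positive times, and \eqref{Z} shows that it belongs to $C^1((0,\infty);C^\infty)$. The kernel $\dd Z$ has a continuous logarithm, so $Z$ is an embedding.

We recover $X$ from \eqref{mod}, and Lemma \ref{lbie} shows that it is a strong solution. By Proposition \ref{nl} and \eqref{om}, $|\hat u_1-i\omega|\le Ce^{\varsigma t}$. Thus $\log R(t)$ and $\varphi(t)-\omega t$ converge exponentially, which proves \eqref{decay}.

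\subsection{Uniqueness}
Let $X'$ be another strong solution, and suppose that it agrees with $X$ up to a time $t_1\ge0$. On a short interval $I=[t_1,t_2]$ it is close to $X$ in $\mathcal F^{1,1}$. By Proposition \ref{nl}, Lemma \ref{lbie} and uniqueness for \eqref{stokes}, its normalization solves \eqref{Z}. Let $Y,Y'$ be the deviations of the two normalizations from the reference ellipse used above. Proposition \ref{lin}(1) and \eqref{tame}, both with $\nu=0$, give
\[
\|Y-Y'\|_{I,0}\le C\big(\|Y\|_{I,0}+\|Y'\|_{I,0}\big)\|Y-Y'\|_{I,0},
\]
with $C$ uniform for $|I|\le1$. As $t_2\downarrow t_1$, the sum in parentheses tends to $2\|Y(t_1)\|_{1,0}\le C\delta_1$. If $\delta_1$ was chosen small enough, $Y=Y'$ on a short interval, and \eqref{mod} gives $X=X'$ there. Uniqueness follows by continuation.

\subsection{Instability}
Let $\varsigma_*>0$, and take $I=(-\infty,0]$, $\nu=\nu_0$ and $\varsigma=3\varsigma_*/2$. On some $\mathcal P_l\cap\mathcal H$, the operator $\mathcal L_*$ has an eigenvalue with real part $\varsigma_*$. So the linearized equation has a solution $Y^0$ in this space with
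\[
\|Y^0(0)\|_{1,\nu}=1,\qquad \|Y^0(t)\|_{2,\nu}\le Ce^{\varsigma_*t}\quad\text{on }I .
\]
For small $h>0$ we look for $Z=Z_*+hY^0+Y^1$, where
\[
Y^1_t=\mathcal L_*Y^1+\mathcal N_{b_*}(hY^0+Y^1).
\]
Letting $t_0\to-\infty$ with zero data in Proposition \ref{lin}(2) gives a solution operator on $I$ that satisfies \eqref{maxreg} without the first term on the right. By \eqref{tame}, inequality \eqref{quad} holds on $I$ with $\varsigma/2$ in place of $\varsigma$ on its right side. Moreover $\|Y^0\|_{I,\varsigma/2}\le C$ and $\|Y^1\|_{I,\varsigma/2}\le\|Y^1\|_{I,\varsigma}$. The contraction principle therefore gives a solution with $\|Y^1\|_{I,\varsigma}\le Ch^2$.

Then $Z(t)\to Z_*$ as $t\to-\infty$, while $\|Z(0)-Z_*\|_{1,\nu}\ge h-Ch^2>0$. Recovering $X$ from \eqref{mod} completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{BB} D. Barth\`es-Biesel, \emph{Motion of a spherical microcapsule freely suspended in a linear shear flow}, J. Fluid Mech. 100 (1980).
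\bibitem{BBR} D. Barth\`es-Biesel and J. M. Rallison, \emph{The time-dependent deformation of a capsule freely suspended in a linear shear flow}, J. Fluid Mech. 113 (1981).
\bibitem{BK} B. A. Bilby and M. L. Kolbuszewski, \emph{The finite deformation of an inhomogeneity in two-dimensional slow viscous incompressible flow}, Proc. Roy. Soc. London A 355 (1977).
\bibitem{CS} S. Cameron and R. M. Strain, \emph{Critical local well-posedness for the fully nonlinear Peskin problem}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, \emph{Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics}, arXiv:2604.10682.
\bibitem{CN} K. Chen and Q.-H. Nguyen, \emph{The Peskin problem with $\dot B^1_{\infty,\infty}$ initial data}, SIAM J. Math. Anal. 55 (2023).
\bibitem{D} D. G. Dritschel, \emph{The stability of elliptical vortices in an external straining flow}, J. Fluid Mech. 210 (1990).
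\bibitem{E} J. D. Eshelby, \emph{The determination of the elastic field of an ellipsoidal inclusion, and related problems}, Proc. Roy. Soc. London A 241 (1957).
\bibitem{FSS} T. M. Fischer, M. St\"ohr-Liesen and H. Schmid-Sch\"onbein, \emph{The red cell as a fluid droplet: tank tread-like motion of the human erythrocyte membrane in shear flow}, Science 202 (1978).
\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, \emph{On the Muskat problem with viscosity jump: global in time results}, Adv. Math. 345 (2019).
\bibitem{GHP} T. Gao, H. H. Hu and P. Ponte Casta\~neda, \emph{Rheology of a suspension of elastic particles in a viscous shear flow}, J. Fluid Mech. 687 (2011).
\bibitem{GH} E. Garc\'ia-Ju\'arez and S. V. Haziot, \emph{Critical well-posedness for the 2D Peskin problem with general tension}, Adv. Math. 460 (2025).
\bibitem{GHKMZ} E. Garc\'ia-Ju\'arez, S. V. Haziot, P.-C. Kuo, Y. Mori and H. Zhou, \emph{On the global asymptotic stability for the 3D Peskin problem at critical regularity}, arXiv:2607.11731.
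\bibitem{GKMS} E. Garc\'ia-Ju\'arez, P.-C. Kuo, Y. Mori and R. M. Strain, \emph{Well-posedness of the 3D Peskin problem}, arXiv:2301.12153.
\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori and R. M. Strain, \emph{The Peskin problem with viscosity contrast}, Anal. PDE 16 (2023); arXiv:2009.03360.
\bibitem{KS} S. R. Keller and R. Skalak, \emph{Motion of a tank-treading ellipsoidal particle in a shear flow}, J. Fluid Mech. 120 (1982).
\bibitem{LT} F.-H. Lin and J. Tong, \emph{Solvability of the Stokes immersed boundary problem in two dimensions}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{L} A. E. H. Love, \emph{On the stability of certain vortex motions}, Proc. London Math. Soc. 25 (1893).
\bibitem{MRS} Y. Mori, A. Rodenberg and D. Spirn, \emph{Well-posedness and global behavior of the Peskin problem of an immersed elastic filament in Stokes flow}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{M} N. I. Muskhelishvili, \emph{Some Basic Problems of the Mathematical Theory of Elasticity}, Noordhoff, 1953.
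\bibitem{RP} S. Ramanujan and C. Pozrikidis, \emph{Deformation of liquid capsules enclosed by elastic membranes in simple shear flow: large deformations and the effect of fluid viscosities}, J. Fluid Mech. 361 (1998).
\bibitem{RL} P. Regazzi and M. Leonetti, \emph{Deformation and orientation of a capsule with viscosity contrast in linear flows: a theoretical study}, arXiv:2602.15626.
\bibitem{R} R. Roscoe, \emph{On the rheology of a suspension of viscoelastic spheres in a viscous liquid}, J. Fluid Mech. 28 (1967).
\bibitem{TW1} J. Tong and D. Wei, \emph{Geometric properties of the 2-D Peskin problem}, Ann. PDE 10 (2024).
\bibitem{TW2} J. Tong and D. Wei, \emph{The immersed boundary problem in 2-D: the Navier--Stokes case}, arXiv:2511.16189.
\end{thebibliography}

\end{document}
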